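\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T(S)}
\newcommand{\TC}{\overline{\mathcal T(S)}}
\newcommand{\ML}{\mathcal{ML}(S)}
\newcommand{\PML}{\mathcal{PML}(S)}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\dL}{d_{\mathrm{Th}}}
\newcommand{\dT}{d_T}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Stars in the Thurston boundary from a single multitwist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jyothis and Tao determined the stars and based stars in the Thurston boundary of a finite-type surface. They are the two-step zero sets for the Teichm\"uller metric and the zero sets for the Thurston metric. We give short proofs of both theorems. The main step iterates one multitwist on one fixed hyperbolic surface, and needs no uniform estimates on degenerating collars.
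\end{abstract}

\maketitle

\section{Introduction}

Fix a connected oriented surface $S$ of genus $g$ with $p$ punctures, where $3g-3+p\ge1$, and let $\TC=\T\sqcup\PML$ be the Thurston compactification of its Teichm\"uller space. Given a metric on $\T$, Karlsson \cite{Kar05} attaches to each boundary point $[\xi]$ a \emph{star} $\star([\xi])$, which records where the half-spaces facing $[\xi]$ accumulate. A basepoint $b$ also determines a \emph{based star} $\star_b([\xi])\subset\star([\xi])$. These are to be compared with the \emph{zero set} and the \emph{two-step zero set},
\begin{align*}
Z([\xi])&=\{[\eta]\in\PML: i(\xi,\eta)=0\},\\
Z^{(2)}([\xi])&=\{[\eta]\in\PML: i(\xi,\lambda)=i(\eta,\lambda)=0\text{ for some nonzero }\lambda\in\ML\}.
\end{align*}

For the Teichm\"uller metric, Karlsson predicted that stars are zero sets, and confirmed this at uniquely ergodic laminations. Duchin and Fisher \cite{DF21} showed that the star always contains the zero set. Jyothis and Tao \cite{JT26} then disproved the conjecture by computing all stars.

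\begin{introthm}[Jyothis--Tao]\label{thm:A}
In the Teichm\"uller metric, every $b\in\T$ and $[\xi]\in\PML$ satisfy
\[ \star_b^T([\xi])=\star^T([\xi])=Z^{(2)}([\xi]). \]
\end{introthm}

The substantial inclusion is $Z^{(2)}\subset\star^T_b$. The proof in \cite{JT26} pinches a curve $\gamma$ while twisting, at a different rate, about two multicurves disjoint from $\gamma$. It requires length estimates that are uniform as the surface degenerates, quasiconformal estimates for twists, and Minsky's product regions theorem. It passes to general laminations through the simultaneous approximation theorem of Lenzhen and Masur.

We keep their idea of twisting in the presence of a short curve, but use none of these four tools. We prove instead a statement about the half-space of a single point $x$ (Lemma~\ref{lem:main}): for a curve $\gamma$,
\[ \Ext_x(\gamma)<\Ext_b(\gamma)\quad\Longrightarrow\quad Z([\gamma])\subset\overline{\{z:\dT(x,z)\le\dT(b,z)\}}. \]
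Here is the reason. Take a fixed surface on which $\gamma$ has length $1/m$, and iterate a multitwist that twists $m$ times about $\gamma$. The weight of $\gamma$ in the limiting lamination is $m\,\ell(\gamma)=1$. Its weight in the asymptotics of the distance is $m\sqrt{\Ext(\gamma)}\ge\sqrt{m/\pi}$. So for one large $m$, the curve $\gamma$ decides whether the orbit ends up closer to $x$ or to $b$, while the limit of the orbit can still be prescribed. Both weights come from the usual inequality for intersection numbers under Dehn twists. The distance computation is a dual form of Fortier Bourque's description of multitwist orbits in the Gardiner--Masur compactification \cite{FB19}.

For the Thurston metric, Liu and Shi used geodesic currents to identify stars with zero sets on closed surfaces; see the account in \cite{JT26}. The general statement is the second theorem of \cite{JT26}.

\begin{introthm}[Jyothis--Tao]\label{thm:B}
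In the Thurston metric, every $b\in\T$ and $[\xi]\in\PML$ satisfy
\[ \star_b^{\Th}([\xi])=\star^{\Th}([\xi])=Z([\xi]). \]
\end{introthm}

Jyothis and Tao prove one inclusion with short markings and the other with the classical length estimate in shearing coordinates. We observe that the latter estimate gives both, so markings are unnecessary. For the inclusions $Z\subset\star^{\Th}_b$ and $\star^T\subset Z^{(2)}$, our arguments are condensed versions of theirs. No result of \cite{JT26} or \cite{DF21} is assumed.

Section~\ref{sec:prelim} states the classical results we use, and Section~\ref{sec:stars} defines stars. Theorem~\ref{thm:B} is proved in Section~\ref{sec:Th} and Theorem~\ref{thm:A} in Section~\ref{sec:T}. These last two sections are independent.

\section{Preliminaries}\label{sec:prelim}

General references for this section are \cite{FLP79,FM12}.

\subsection*{Curves and measured laminations}

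A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves. Measured laminations have compact support, and $\ML^*=\ML\setminus\{0\}$. Convergence in $\ML$ means convergence of the intersection number with each curve. Weighted curves are dense in $\ML$, the pairing $i$ is continuous, and $\PML$ is compact. In particular $Z([\xi])$ and $Z^{(2)}([\xi])$ are closed. Laminations with zero intersection can be added, and intersection number and hyperbolic length are additive on such sums.

Let $f=\prod_jT_{\beta_j}^{m_j}$ be a product of positive powers of Dehn twists about distinct disjoint curves. Then
\begin{equation}\label{eq:twist}
\Big|\,i(\mu,f\nu)-\sum_j m_j\,i(\mu,\beta_j)\,i(\beta_j,\nu)\Big|\le i(\mu,\nu),\qquad \mu,\nu\in\ML.
\end{equation}
This is \cite[Proposition 3.4]{FM12} for curves, and it extends by homogeneity and continuity.

We need two standard topological facts.

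\begin{lemma}\label{lem:top}\leavevmode
\begin{enumerate}
\item[(i)] For a curve $\gamma$, the classes of multicurves with positive integer weights that have $\gamma$ as a component are dense in $Z([\gamma])$.
\item[(ii)] If $[\eta]\in Z^{(2)}([\xi])$ and $i(\xi,\eta)>0$, then $i(\xi,\gamma)=i(\eta,\gamma)=0$ for some curve $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A lamination that does not cross $\gamma$ is the sum of a multiple $c\gamma$, with $c\ge0$, and of laminations on the components of $S\setminus\gamma$. Approximate each nonzero one of the latter by a rationally weighted curve in its component, approximate $c$ by a positive rational, and clear denominators.

(ii) Let $\lambda$ be a minimal component of a nonzero lamination that crosses neither $\xi$ nor $\eta$. If $\lambda$ is a curve, we are done. Otherwise let $Y$ be the subsurface it fills. Each minimal component of $\xi$ or $\eta$ either has the same support as $\lambda$ or misses the interior of $Y$. Since $i(\xi,\eta)>0$, we have $Y\ne S$, and any essential boundary curve of $Y$ will do.
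\end{proof}

\subsection*{Lengths and distances}

For $x\in\T$, let $\ell_x$ be hyperbolic length and let $N_x=\sqrt{\Ext_x}$ be the square root of extremal length. Both are continuous on $\ML$, homogeneous of degree one, and positive on $\ML^*$. Thus $E_x=\{\mu:N_x(\mu)=1\}$ is compact. A mapping class $f$ acts so that $\ell_{fx}(f\mu)=\ell_x(\mu)$ and $E_{fx}=fE_x$.

The formulas of Thurston \cite{Thu86a} and Kerckhoff \cite{Ker80} for the two metrics are
\begin{equation}\label{eq:dist}
e^{\dL(x,z)}=\max_{\mu\in\ML^*}\frac{\ell_z(\mu)}{\ell_x(\mu)},\qquad
e^{\dT(x,z)}=\max_{\mu\in\ML^*}\frac{N_z(\mu)}{N_x(\mu)}.
\end{equation}
The metric $\dT$ is symmetric. The inequality $i(\mu,\nu)\le N_x(\mu)N_x(\nu)$ is sharp for each $\mu$, by Gardiner and Masur \cite[Theorem 5.1]{GM91}:
\begin{equation}\label{eq:dual}
N_x(\mu)=\max_{\nu\in E_x}i(\mu,\nu).
\end{equation}
For a curve $\alpha$, Maskit's inequalities \cite{Mas85} read
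\begin{equation}\label{eq:maskit}
\frac{\ell_x(\alpha)}{\pi}\le N_x(\alpha)^2\le\frac{\ell_x(\alpha)}2\,e^{\ell_x(\alpha)/2}.
\end{equation}
Finally, using the hyperbolic metric in the definition of extremal length gives
\begin{equation}\label{eq:area}
\ell_x\le aN_x,\qquad\text{where } a=\sqrt{2\pi|\chi(S)|}.
\end{equation}

\subsection*{The Thurston compactification}

The space $\TC$ is a closed ball with interior $\T$. We have $x_n\to[\xi]$ exactly when there are $r_n>0$ such that
\begin{equation}\label{eq:conv}
r_n\ell_{x_n}\longrightarrow i(\xi,\cdot)
\end{equation}
on every curve. In that case $r_n\to0$, and \eqref{eq:conv} holds uniformly on compact subsets of $\ML$ \cite[Proposition 3.2]{Wal14}.

\subsection*{Shearing coordinates}

Call sequences $x_n\in\T$ and $\mu_n\in\ML$ \emph{matched} if each curve $\alpha$ has a constant $C_\alpha$ with
\[ i(\mu_n,\alpha)\le\ell_{x_n}(\alpha)\le i(\mu_n,\alpha)+C_\alpha\qquad\text{for all }n. \]
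By density, $i(\mu_n,\cdot)\le\ell_{x_n}$ then holds on all of $\ML$.

\begin{theorem}[Thurston, Papadopoulos]\label{thm:shear}\leavevmode
\begin{enumerate}
\item[(i)] For each $\mu\in\ML^*$, the sequence $n\mu$ is matched with a sequence in $\T$.
\item[(ii)] Each sequence in $\T$ converging to a point of $\PML$ is matched with a sequence in $\ML$.
\end{enumerate}
\end{theorem}

In both parts, $\mu_n$ is the horocyclic foliation, or shearing coordinate, of $x_n$ with respect to a maximal geodesic lamination. For (i), this lamination is an ideal triangulation if $S$ has punctures, and otherwise a maximal uniquely ergodic lamination crossing $\mu$. Surfaces with coordinates $n\mu$ exist by \cite[\S9]{Thu86a}, and the inequalities are proved in \cite{Pap88,Pap91}. For (ii), see \cite[Theorem 2.2]{Thu86b}.

The next lemma is our only use of these coordinates. Its first part adapts an argument of \cite{JT26}. The assertion about $\ell_{x_n}$ in the second part was noted by Thurston \cite[\S2]{Thu86b}.

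\begin{lemma}\label{lem:short}
Let $\xi\in\ML^*$.
\begin{enumerate}
\item[(i)] If $i(\xi,\lambda)=0$ and $\epsilon>0$, then every neighborhood $V$ of $[\xi]$ contains a point $x\in\T$ with $i(\lambda,\cdot)\le\epsilon\,\ell_x$ and $N_x(\lambda)\le a\epsilon$.
\item[(ii)] If $x_n\to[\xi]$, then there are $\xi_n\to\xi$ in $\ML$ with $N_{x_n}(\xi_n)\to0$ and $\ell_{x_n}(\xi_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dual} and \eqref{eq:area}, the inequality $i(\lambda,\cdot)\le\epsilon\,\ell_x$ always implies $N_x(\lambda)\le a\epsilon$.

(i) Fix $s>0$ so small that the class of $\mu=\xi+s\lambda$ is interior to $V$. Let $x_n$ be matched with $n\mu$. Then $x_n\to[\mu]$ and $\ell_{x_n}\ge ns\,i(\lambda,\cdot)$. Take $x=x_n$ with $n$ large.

(ii) Let $\mu_n$ be matched with $x_n$, take $r_n$ as in \eqref{eq:conv}, and put $\xi_n=r_n\mu_n$. Since $r_nC_\alpha\to0$ for each $\alpha$, we have $\xi_n\to\xi$. Since $i(\xi_n,\cdot)\le r_n\ell_{x_n}$, we have $N_{x_n}(\xi_n)\le ar_n\to0$. Now apply \eqref{eq:area}.
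\end{proof}

\section{Stars at infinity}\label{sec:stars}

Let $d$ be $\dT$ or $\dL$, and fix $b\in\T$. All closures are taken in $\TC$. For $V\subset\TC$ and $C\ge0$, put
\[ H_b(V,C)=\Big\{z\in\T:\inf_{x\in V\cap\T}d(x,z)\le d(b,z)+C\Big\}. \]
With $V$ ranging over the neighborhoods of $[\xi]$, the stars are defined by
\[ \star([\xi],C)=\bigcap_V\overline{H_b(V,C)},\qquad \star_b([\xi])=\star([\xi],0),\qquad \star([\xi])=\overline{\bigcup_{C\ge0}\star([\xi],C)}. \]
For a single point $x\in\T$, we write $H(x)=\{z\in\T:d(x,z)\le d(b,z)\}$.

The second part of the following lemma is a form of the sequence criterion used in \cite{DF21,JT26}.

\begin{lemma}\label{lem:criteria}
Let $[\xi]\in\PML$.
\begin{enumerate}
\item[(i)] If each neighborhood of $[\xi]$ contains some $x\in\T$ with $[\eta]\in\overline{H(x)}$, then $[\eta]\in\star_b([\xi])$.
\item[(ii)] Let $W\subset\PML$ be closed. Suppose $W$ contains every $[\eta]$ for which there are $x_n\to[\xi]$ and $z_n\to[\eta]$ with $d(x_n,z_n)-d(b,z_n)$ bounded above. Then $\star([\xi])\subset W$.
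\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $H(x)\subset H_b(V,0)$ for $x\in V$.

For (ii), let $z\in\star([\xi],C)$. Shrinking neighborhoods of $[\xi]$ and of $z$ yield $x_n\to[\xi]$ and $z_n\to z$ with $d(x_n,z_n)\le d(b,z_n)+C+1$. If $z$ were in $\T$, then $d(x_n,z)$ would be bounded, contradicting Lemma~\ref{lem:short}(ii) and \eqref{eq:dist}. So $z\in\PML$, and hence $z\in W$. Now take the union over $C$ and the closure.
\end{proof}

\section{Thurston metric}\label{sec:Th}

In this section $d=\dL$. Suppose $z_n\to[\eta]$, with $r_n\ell_{z_n}\to i(\eta,\cdot)$. For each $w\in\T$ the convergence is uniform on $\{\ell_w=1\}$. So, as in \cite{Wal14}, formula \eqref{eq:dist} gives
\begin{equation}\label{eq:Q}
r_ne^{\dL(w,z_n)}\longrightarrow Q_w(\eta):=\max_{\mu\in\ML^*}\frac{i(\eta,\mu)}{\ell_w(\mu)}\in(0,\infty).
\end{equation}

\subsection{Proof of Theorem \ref{thm:B}}

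As $\star_b\subset\star$, the next two propositions prove the theorem.

\begin{proposition}
$\star^{\Th}([\xi])\subset Z([\xi])$.
\end{proposition}

\begin{proof}
Suppose $x_n\to[\xi]$, $z_n\to[\eta]$, and $\dL(x_n,z_n)\le\dL(b,z_n)+C$. Take $r_n$ as above and $\xi_n\to\xi$ as in Lemma~\ref{lem:short}(ii). By \eqref{eq:dist} and \eqref{eq:Q},
\[ r_n\ell_{z_n}(\xi_n)\le e^C\cdot r_ne^{\dL(b,z_n)}\cdot\ell_{x_n}(\xi_n)\longrightarrow0. \]
The left side tends to $i(\eta,\xi)$, by uniform convergence on compact sets. Thus $i(\eta,\xi)=0$, and Lemma~\ref{lem:criteria}(ii) applies.
\end{proof}

\begin{proposition}
$Z([\xi])\subset\star_b^{\Th}([\xi])$.
\end{proposition}

\begin{proof}
Let $[\eta]\in Z([\xi])$. By Lemma~\ref{lem:short}(i), each neighborhood of $[\xi]$ contains some $x$ with $Q_x(\eta)<Q_b(\eta)$. By \eqref{eq:Q}, any sequence $z_n\to[\eta]$ eventually lies in $H(x)$. Apply Lemma~\ref{lem:criteria}(i).
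\end{proof}

\section{Teichm\"uller metric}\label{sec:T}

Now $d=\dT$. Substituting \eqref{eq:dual} into Kerckhoff's formula expresses the distance through intersection numbers:
\begin{equation}\label{eq:sym}
e^{\dT(w,z)}=\max_{\mu\in E_w,\ \nu\in E_z}i(\mu,\nu).
\end{equation}
This allows us to apply the twist inequality \eqref{eq:twist} directly to distances.

\subsection{Proof of Theorem \ref{thm:A}}

The theorem is the combination of Propositions~\ref{prop:lower} and~\ref{prop:upper}. The first rests on the following lemma.

\begin{lemma}\label{lem:main}
If $\gamma$ is a curve and $N_x(\gamma)<N_b(\gamma)$, then $Z([\gamma])\subset\overline{H(x)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:top}(i), it suffices to show that $[B]\in\overline{H(x)}$ for
\[ B=c\gamma+\sum_{j=1}^kc_j\beta_j, \]
where $k\ge0$, the curves $\gamma,\beta_1,\dots,\beta_k$ are distinct and disjoint, and the weights are positive integers. Fix a positive integer $m$ with
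\begin{equation}\label{eq:m}
c\sqrt{m/\pi}\,\big(N_b(\gamma)-N_x(\gamma)\big)>\sum_jc_jN_x(\beta_j).
\end{equation}
Using Fenchel--Nielsen coordinates, fix $y\in\T$ with $\ell_y(\gamma)=1/m$ and $\ell_y(\beta_j)=1$ for all $j$. Set
\[ f=T_\gamma^{mc}\prod_jT_{\beta_j}^{c_j},\qquad z_n=f^ny. \]
Applying \eqref{eq:twist} to $f^n$ and dividing by $n$, we get
\begin{equation}\label{eq:I}
\frac{i(\mu,f^n\nu)}{n}\longrightarrow I(\mu,\nu):=mc\,i(\mu,\gamma)\,i(\gamma,\nu)+\sum_jc_j\,i(\mu,\beta_j)\,i(\beta_j,\nu),
\end{equation}
uniformly on compact subsets of $\ML\times\ML$.

\emph{The orbit converges to $[B]$.} Let $\alpha$ be a curve. Since $i(f^{-n}\alpha,\nu)=i(\alpha,f^n\nu)$, it follows from \eqref{eq:I} that
\[ \tfrac1nf^{-n}\alpha\longrightarrow mc\,i(\alpha,\gamma)\,\gamma+\sum_jc_j\,i(\alpha,\beta_j)\,\beta_j\quad\text{in }\ML. \]
By the choice of $y$, the limit has length $i(B,\alpha)$ on $y$. Hence $\frac1n\ell_{z_n}(\alpha)=\ell_y(\frac1nf^{-n}\alpha)\to i(B,\alpha)$, and so $z_n\to[B]$.

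\emph{The orbit eventually lies in $H(x)$.} Since $E_{z_n}=f^nE_y$, formulas \eqref{eq:sym} and \eqref{eq:I} give, for each $w\in\T$,
\[ \tfrac1ne^{\dT(w,z_n)}\longrightarrow D(w):=\max_{E_w\times E_y}I. \]
All terms of $I$ are nonnegative, and \eqref{eq:dual} computes the maximum of each. Therefore
\[ D(b)\ge mc\,N_b(\gamma)N_y(\gamma),\qquad D(x)\le mc\,N_x(\gamma)N_y(\gamma)+\sum_jc_jN_x(\beta_j)N_y(\beta_j). \]
By \eqref{eq:maskit}, we have $mN_y(\gamma)\ge\sqrt{m/\pi}$ and $N_y(\beta_j)^2\le\sqrt e/2<1$. So \eqref{eq:m} yields $D(x)<D(b)$. Thus $\dT(x,z_n)<\dT(b,z_n)$ for all large $n$.
\end{proof}

\begin{proposition}\label{prop:lower}
$Z^{(2)}([\xi])\subset\star_b^T([\xi])$.
\end{proposition}

\begin{proof}
Let $[\eta]\in Z^{(2)}([\xi])$ and let $V$ be a neighborhood of $[\xi]$. By Lemma~\ref{lem:criteria}(i), we need $x\in V\cap\T$ with $[\eta]\in\overline{H(x)}$.

If $i(\xi,\eta)>0$, take the curve $\gamma$ of Lemma~\ref{lem:top}(ii). Lemma~\ref{lem:short}(i) provides $x\in V$ with $N_x(\gamma)<N_b(\gamma)$. Then $[\eta]\in Z([\gamma])\subset\overline{H(x)}$ by Lemma~\ref{lem:main}.

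If $i(\xi,\eta)=0$, Lemma~\ref{lem:short}(i) provides $x\in V$ with $N_x(\eta)<N_b(\eta)$. Take any curves $\gamma_k$ with $[\gamma_k]\to[\eta]$. For large $k$, continuity gives $N_x(\gamma_k)<N_b(\gamma_k)$, so $[\gamma_k]\in Z([\gamma_k])\subset\overline{H(x)}$ by Lemma~\ref{lem:main}. Hence $[\eta]\in\overline{H(x)}$.
\end{proof}

\begin{proposition}\label{prop:upper}
$\star^T([\xi])\subset Z^{(2)}([\xi])$.
\end{proposition}

\begin{proof}
Suppose $x_n\to[\xi]$, $z_n\to[\eta]$, and $\dT(x_n,z_n)\le\dT(b,z_n)+C$. By \eqref{eq:dist} and symmetry, there is $\lambda_n\in E_b$ with
\[ N_{z_n}(\lambda_n)=e^{-\dT(b,z_n)}\le1,\qquad\text{and then}\qquad N_{x_n}(\lambda_n)\le e^{\dT(x_n,z_n)}N_{z_n}(\lambda_n)\le e^C. \]
By \eqref{eq:area}, both $\ell_{x_n}(\lambda_n)$ and $\ell_{z_n}(\lambda_n)$ are bounded. Pass to a subsequence with $\lambda_n\to\lambda\in E_b$. Since \eqref{eq:conv} is uniform on $E_b$ and $r_n\to0$, we get $i(\xi,\lambda)=\lim r_n\ell_{x_n}(\lambda_n)=0$. Likewise $i(\eta,\lambda)=0$. So $[\eta]\in Z^{(2)}([\xi])$, and Lemma~\ref{lem:criteria}(ii) finishes the proof.
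\end{proof}

\begin{remark}
The counterexamples to Karlsson's conjecture do not need shearing coordinates. Suppose $i(\xi,\gamma)=0$ for a curve $\gamma$, and run the construction of Lemma~\ref{lem:main} with $[B]$ close to $[\xi]$. For every $m$, the orbit converges to $[B]$, and $\gamma$ has length $1/m$ along it. By \eqref{eq:maskit}, this already gives points $x$ near $[\xi]$ with $N_x(\gamma)<N_b(\gamma)$. Thus Proposition~\ref{prop:lower} needs Theorem~\ref{thm:shear} only when no curve is disjoint from both $\xi$ and $\eta$.
\end{remark}

\begin{thebibliography}{Thu86b}

\bibitem[DF21]{DF21} M. Duchin and N. Fisher, \emph{Stars at infinity in Teichm\"uller space}, Geom. Dedicata (2021); arXiv:2004.04231.

\bibitem[FB19]{FB19} M. Fortier Bourque, \emph{A divergent horocycle in the horofunction compactification of the Teichm\"uller metric}, arXiv:1911.10365.

\bibitem[FLP79]{FLP79} A. Fathi, F. Laudenbach, and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

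\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GM91]{GM91} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991), 209--237.

\bibitem[JT26]{JT26} M. Jyothis and J. Tao, \emph{Stars at infinity in the Thurston boundary}, arXiv:2608.22461.

\bibitem[Kar05]{Kar05} A. Karlsson, \emph{On the dynamics of isometries}, Geom. Topol. 9 (2005), 2359--2394.

\bibitem[Ker80]{Ker80} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980), 23--41.

\bibitem[Mas85]{Mas85} B. Maskit, \emph{Comparison of hyperbolic and extremal lengths}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 381--386.

\bibitem[Pap88]{Pap88} A. Papadopoulos, \emph{Sur le bord de Thurston de l'espace de Teichm\"uller d'une surface non compacte}, Math. Ann. 282 (1988), 353--359.

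\bibitem[Pap91]{Pap91} A. Papadopoulos, \emph{On Thurston's boundary of Teichm\"uller space and the extension of earthquakes}, Topology Appl. 41 (1991), 147--177.

\bibitem[Thu86a]{Thu86a} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces} (1986), arXiv:math/9801039; reprinted in his \emph{Collected Works}, Amer. Math. Soc., 2022.

\bibitem[Thu86b]{Thu86b} W. Thurston, \emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle} (1986), arXiv:math/9801045; reprinted in his \emph{Collected Works}, Amer. Math. Soc., 2022.

\bibitem[Wal14]{Wal14} C. Walsh, \emph{The horoboundary and isometry group of Thurston's Lipschitz metric}, Handbook of Teichm\"uller theory, Vol. IV, Eur. Math. Soc., 2014; arXiv:1006.2158.

\end{thebibliography}

\end{document}
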